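# Magnetoresistance and transport gap in La$_{1-x}$Sr$_x$CoO$_3$: exact bounds for double exchange hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dc conductivity of a double exchange hopping model for semiconducting La$_{1-x}$Sr$_x$CoO$_3$ is bounded from above and below. The bounds hold for quantum spins, at any hole density, disorder, Coulomb interaction and spin relaxation rate. Spin alignment alone lowers the resistance at saturation by a factor between 5/3 and 137/36, and both constants are optimal. When the holes need thermally excited high spin ions in order to move, the empirical proportionality between conductivity and high spin fraction is derived with explicit error factors. The same mechanism forces a resistance drop by a factor of about 24 or more at 4 K and 7 T. A single spin gap is shown to produce two conduction regimes, and the activation energy of a spin-state polaron is obtained.

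PACS: 72.20.Ee, 72.20.My, 75.47.Gk, 75.30.Wx

---

The large negative magnetoresistance (MR) of the manganese and cobalt perovskites raised the question of how much MR the alignment of ionic spins can produce. In the double exchange mechanism of Zener [1] and of Anderson and Hasegawa [2], the transfer amplitude between two ions depends on their total spin. Millis *et al.* [3] argued that this dependence is too weak to explain the manganites.

In the cobaltites the size of the ionic spin can also change. Golovanov, Mihaly and Moodenbaugh [4] found the largest MR of La$_{1-x}$Sr$_x$CoO$_3$ in the semiconducting samples, and fitted their conductivity by

$$\sigma=\sigma_1\frac{15}{15+e^{\Delta_1/k_BT}}+\sigma_2e^{-\Delta_2/k_BT}.\tag{1}$$

The gap $\Delta_1$ extrapolated to the low spin (LS) to high spin (HS) excitation energy of LaCoO$_3$ [5]. They proposed that holes move by double exchange with excited Co$^{3+}$ ions, and attributed the MR to spin alignment. Wu *et al.* [6] later related the hysteretic MR to ferromagnetic clusters. Podlesnyak *et al.* [7] identified seven-site spin-state polarons at very low doping. The blocking of hops by unsuitable spin states was discussed by Maignan *et al.* [8].

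The spin factor in the hopping rate is usually replaced by its thermal average, as in the treatments of Kubo and Ohata [9] and of Inoue and Maekawa [10]. This neglects the spin correlations built up by the current. In other hopping systems these have been treated perturbatively or by truncated kinetic equations [11]. Hopping among sites that open and close is known as dynamic percolation [12]. Peres *et al.* and Gu *et al.* [13] proved diffusion bounds for a single spinless particle that does not affect its environment.

Motivated by the proposal of Ref. [4], we formulate it as a many-hole quantum master equation and bound its conductivity without any decoupling. The main results are Eqs. (9), (11) and (13). In particular, the averaged rate gives the *smallest* possible saturation MR, and we determine the largest.

The sample is a finite periodic array of Co sites, of volume $\Omega$. A configuration $\eta$ specifies which sites are LS Co$^{3+}$, HS Co$^{3+}$ (spin $S=2$), and Co$^{4+}$ holes (spin $S+\frac12$). An HS ion also has a threefold orbital label, which is carried along in a hop. The energy $E(\eta)$ is arbitrary, and may contain acceptor potentials and Coulomb interactions.

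The spin directions enter the energy only through the Zeeman term, with $g=2$. For given $\eta$ the spins are therefore in a normalized product state $\varrho_\eta$. The equilibrium probability of $\eta$ is

$$\pi(\eta)\propto Z^{N_{\rm HS}}e^{-E(\eta)/k_BT},\qquad Z=3\,\frac{\sinh(5b/2)}{\sinh(b/2)},\qquad b=\frac{2\mu_BH}{k_BT}.\tag{2}$$

Three kinds of incoherent process take place.

(i) A hop $\alpha:\eta\to\eta'$ exchanges a hole and an HS ion, moving the hole by $d_\alpha$ along the electric field. Its Lindblad operator is $\sqrt{c_\alpha}\,t_\alpha$, where $t_\alpha$ is the double exchange transfer operator. The reverse hop has $t_\alpha^\dagger$. The rates $c_\alpha$ obey detailed balance with $\pi$ and do not depend on $H$, but are otherwise arbitrary. We denote by $W$ the largest total rate $\sum c_\alpha$ of the hops involving one ion in one configuration.

The transfer conserves spin, so $t\varrho_\eta=\varrho_{\eta'}t$. Its amplitude for a pair of total spin $S_T$ is $(S_T+\frac12)/(2S+1)$ [2]. Thus $t$ is invertible, and $\tau=t^\dagger t$ has the eigenvalues and thermal probabilities

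$$\tau_k=(k/m)^2,\qquad P_k\propto\sinh kb,\qquad k=1,\dots,m,\qquad m=2S+1.\tag{3}$$

At $H=0$ this gives $P_k\propto k$. Angular brackets denote spin averages.

(ii) An HS ion decays to LS at a rate $r$, the same for all its sublevels. The reverse process creates the ion in its thermal state, at the rate fixed by detailed balance.

(iii) Each magnetic ion is reset to its thermal state at a rate $\Gamma\ge0$.

We first express the conductivity as a minimum, as is done for classical lattice gases [14]. Let $F=\{F_\eta\}$ be a family of Hermitian spin operators commuting with the total $S^z$. Write

$$(F,G)=\sum_\eta\pi\,{\rm Tr}\,\varrho_\eta F_\eta G_\eta,\qquad \|A\|^2={\rm Tr}\,\varrho_\eta A^\dagger A.$$

A prime indicates the configuration after a hop, and a circle the configuration after a decay. Let $M_i$ be the thermal average over the state of ion $i$. The $M_i$ are commuting orthogonal projectors.

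In the evolution equation $\dot F=\mathcal LF$, a hop contributes $c(t^\dagger F't-\frac12\{\tau,F\})$. A decay contributes $r(F^\circ-F)$, its reverse contributes a multiple of $M_iF-F^\circ$, and a reset contributes $\Gamma(M_i-1)F$. Pairing each process with its reverse shows that $\mathcal L$ is self-adjoint. It also shows that $-(F,\mathcal LF)$ is the value at $d_\alpha=0$ of

$$Q(F)=\frac12\sum_{\rm hops}\pi c\,\|d\,t+F't-tF\|^2+\sum_{\rm decays}\pi r\,\|F-F^\circ\|^2+\Gamma\sum_{\eta,i}\pi\,\|(1-M_i)F\|^2.\tag{4}$$

The velocity operator is $J_\eta=\sum_\alpha c_\alpha d_\alpha\tau_\alpha$. A weak electric field $\mathcal E$ multiplies $c_\alpha$ by $1+\epsilon d_\alpha/2$, with $\epsilon=e\mathcal E/k_BT$. This gives a direct velocity $\epsilon Q(0)$, and adds a source $-\epsilon\pi\varrho J$ to the equation for the density matrix. The steady velocity is therefore

$$\epsilon\Big[Q(0)-\int_0^\infty(J,e^{s\mathcal L}J)\,ds\Big].$$

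Expanding Eq. (4) gives $Q(F)=Q(0)-2(J,F)-(F,\mathcal LF)$. Since $Q\ge0$, the operator $J$ is orthogonal to the zero modes of $\mathcal L$, and the square bracket is the minimum of $Q$. Hence

$$\sigma=\frac{e^2}{k_BT\,\Omega}\,\mathcal K,\qquad\mathcal K=\min_FQ(F).\tag{5}$$

We compare $\mathcal K$ with the corresponding spinless quantity,

$$K[c]=\min_f\Big\{\frac12\sum_{\rm hops}\pi c\,(d+f'-f)^2+\sum_{\rm decays}\pi r\,(f-f^\circ)^2\Big\},\tag{6}$$

where $f(\eta)$ is a real function. It follows from the definition that $K[\kappa c]\ge\min(1,\kappa)K[c]$.

The whole effect of the quantum spins is confined between two rescalings of the hopping rates:

$$K[D_-c]\le\mathcal K\le K[D_+c],\qquad D_+=\langle\tau\rangle,\qquad D_-=\Big\langle\frac1{\tau+\lambda}\Big\rangle^{-1}-\lambda,\tag{7}$$

where $\lambda=\Gamma/2W$. These expressions have the form of the Wiener and Hashin–Shtrikman bounds for static composites [15]. Here, however, the $\tau$ of adjacent bonds do not commute and are changed by the hops themselves.

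The upper bound follows by taking $F_\eta=f(\eta)\mathbb 1$ in Eq. (5).

For the lower bound, take any $F$ and put $f={\rm Tr}\,\varrho F$. For a hop between ions $i$ and $j$, average $F$ and $F'$ over all other ions, and call the results $f+B$ and $f'+B'$. Then $\langle B\rangle=\langle B'\rangle=0$. Averaging cannot increase a norm, so the norm in the hop term is at least that of

$$A=u\,t+B't-tB,\qquad u=d+f'-f.$$

Since $B$ is a projection of $(1-M_iM_j)F$,

$$\|B\|^2\le\|(1-M_i)F\|^2+\|(1-M_j)F\|^2.$$

By the definition of $W$, the last term of Eq. (4) is then at least $(\Gamma/W)\sum_{\rm hops}\pi c\|B\|^2$. We symmetrize over each hop and its reverse. The first and last terms of Eq. (4) together are at least

$$\frac12\sum_{\rm hops}\pi c\,Y,\qquad Y=\|A\|^2+2\lambda\big(\|B\|^2+\|B'\|^2\big).$$

Now let $\phi$ be a real function of $\tau$ with $\langle\phi\rangle=1$, and let $\phi'$ be the same function of $tt^\dagger$. Because $t\varrho\phi t^{-1}=\varrho'\phi'$,

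$$u={\rm Tr}\,\varrho\phi t^{-1}A-\langle(\phi'-1)B'\rangle+\langle(\phi-1)B\rangle.$$

The Cauchy–Schwarz inequality gives

$$u^2\le\Big[\langle\phi^2/\tau\rangle+\langle(\phi-1)^2\rangle/\lambda\Big]\,Y.\tag{8}$$

Choose $\phi=\tau/[(\tau+\lambda)(1-\lambda q)]$, with $q=\langle(\tau+\lambda)^{-1}\rangle$. The square bracket becomes $q/(1-\lambda q)=1/D_-$. For $\lambda=0$ we have $\phi=1$, and the second term in the bracket is absent. Thus $Y\ge D_-u^2$. Finally $\|F-F^\circ\|^2\ge(f-f^\circ)^2$, which completes the proof of Eq. (7).

Dropping the last term of Eq. (4) shows that the choice $\lambda=0$ is valid for every $\Gamma$. We use it below unless $\lambda$ is specified.

Consider first double exchange alone, with the number of HS ions fixed and no conversions. Then $K[Dc]=DK[c]$, and $K[c]$ does not depend on $H$. At saturation $D_\pm=1$. At zero field Eq. (3) gives

$$D_+=\frac{m+1}{2m},\qquad \frac1{D_-}=\frac{2m}{m+1}\sum_{k=1}^m\frac1k.$$

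The resistivity therefore obeys

$$\boxed{\ \frac{2S+1}{S+1}\le\frac{\rho(0)}{\rho(\infty)}\le\frac{2S+1}{S+1}\sum_{k=1}^{2S+1}\frac1k\ }\tag{9}$$

Since $D_+\le1$, the upper bound also holds at every finite field. The interval is:

- $[5/3,\,137/36]$ for HS cobalt, corresponding to a resistance drop between 40% and 73.7%;
- $[8/5,\,10/3]$ for Mn$^{3+}$/Mn$^{4+}$, where $S=3/2$;
- $[4/3,\,2]$ for LS Co$^{4+}$ with intermediate spin Co$^{3+}$, where $S=1/2$.

Spin relaxation narrows the interval. For HS cobalt with $\lambda=1$, Eq. (7) confines the drop to between 40% and 47.5%.

Neither constant in Eq. (9) can be improved. The lower one is approached on any network as $\Gamma\to\infty$, since then $D_-\to D_+$.

For the upper one take $\Gamma=0$. Place one hole on a ring of $2L$ sites and length $\ell$, next to $L$ separate pairs of sites with one hole each. Choose the energies and rates so that only one cycle of $4L$ equally probable configurations is accessible. For $\mu=1,\dots,L$ in turn, the hole of pair $\mu$ hops across, the ring hole advances, the pair hole hops back, and the ring hole advances again. Pair hops have rate $c$ and ring hops have rate $C$. Adding resistances in series gives

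$$K=\frac{\ell^2}{8L^2(1/c+1/C)}.$$

The total spin of each pair is conserved, so the $\tau_\mu$ are independent conserved variables. Choose $F$ as a function of them such that $d+F'-F$ vanishes on ring hops and equals $\ell\tau_\mu^{-1}/(2\sum_\nu\tau_\nu^{-1})$ on both hops of pair $\mu$. This is consistent, because the increments add up to $\ell$ around the cycle. Equation (5) then gives

$$\frac{\mathcal K}{K}\le\Big(1+\frac cC\Big)\Big\langle\frac{L}{\sum_\mu\tau_\mu^{-1}}\Big\rangle.$$

By the law of large numbers the right side tends to $\langle\tau^{-1}\rangle^{-1}=D_-$ as $L,C\to\infty$. This example needs strongly constrained hops. A smaller upper constant may hold for a particular lattice.

We now allow the spin states to change, as proposed in Ref. [4]. Let $h$ denote the positions of the holes, and take $E=U(h)+\Delta N_{\rm HS}$ with arbitrary $U$. A hop requires an HS target, but otherwise its rate depends only on the hole positions. We take $r$ independent of configuration and field. The holes then have a distribution $\pi_0(h)\propto e^{-U/k_BT}$. Given $h$, each Co$^{3+}$ ion is independently HS with probability

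$$n=\frac{Z}{Z+e^{\Delta/k_BT}}.\tag{10}$$

Let $\sigma_0$ be the conductivity that the same holes would have if every Co$^{3+}$ site were available and there were no spin factor. Let $K_0$ be the corresponding minimum. Then

$$\boxed{\ \frac{n\,\sigma_0}{1/D_-+2(1-n)^2W/r}\le\sigma\le D_+\,n\,\sigma_0\ }\tag{11}$$

The upper bound follows from Eq. (7) by restricting $f$ in Eq. (6) to functions of $h$.

For the lower bound, let $\bar f(h)$ be the mean of $f$ at given $h$. Let $a_j(h)$ be its mean with ion $j$ HS, minus its mean with ion $j$ LS. The first of these two means equals $\bar f+(1-n)a_j$. When a hole hops from $i$ to $j$, site $j$ is HS before the hop and site $i$ is HS after it. Averaging over the other ions and using convexity, the braces in Eq. (6) are at least

$$\frac n2\sum\pi_0c\,\big[d+\bar f'-\bar f+(1-n)(a_i'-a_j)\big]^2+nr\sum_{h,j}\pi_0a_j^2.$$

Define

$$v_1^2=\frac12\sum\pi_0c\,(d+\bar f'-\bar f)^2,\qquad v_2^2=\frac{(1-n)^2}2\sum\pi_0c\,(a_i'-a_j)^2.$$

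We have $v_1^2\ge K_0$. Detailed balance gives $v_2^2\le2(1-n)^2W\sum\pi_0a_j^2$. With $\beta=2(1-n)^2W/r$, the triangle inequality yields

$$K[c]\ge n\big[(v_1-v_2)^2+v_2^2/\beta\big]\ge\frac{nK_0}{1+\beta}.$$

Replacing $c$ by $D_-c$ proves Eq. (11).

Equation (11) derives the first term of Eq. (1) and identifies its prefactor. For $r\gg W$ and $H=0$, the ratio $\sigma_1/\sigma_0$ lies between $36/137$ and $3/5$.

It also fixes the activation energy $E_a=-\lim_{T\to0}k_BT\ln\sigma$. If $W/r$ does not grow exponentially on cooling and $4\mu_BH<\Delta$, then

$$E_a=E_0+\Delta-4\mu_BH,\tag{12}$$

where $E_0$ is the activation energy of $\sigma_0$. The zero field transport gap thus equals the spin gap when $\sigma_0$ is not simply activated, as in variable range hopping. For arbitrary $r$, the right side of Eq. (12) remains a lower bound.

Identifying the two gaps in this way imposes a minimum MR. For any disorder, any interaction between holes, and any $r$ and $\Gamma$,

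$$\boxed{\ \frac{\rho(0)}{\rho(H)}\ge\frac{n(H)}{n(0)}\,\min\Big\{1,\ \frac53D_-(H)\Big\}\ }\tag{13}$$

The proof rests on the fact that $K/n$ cannot decrease with $n$ at fixed $c$ and $r$. To see this, take $n<\tilde n$ and put $\theta=(1-\tilde n)/(1-n)$. Starting from a configuration with HS probability $n$, change each LS ion to HS independently with probability $1-\theta$. The resulting configuration $\tilde\eta$ has HS probability $\tilde n$. Let $\tilde f$ minimize Eq. (6) at $\tilde n$, and let $f(\eta)$ be the mean of $\tilde f(\tilde\eta)$ over these changes.

A hop involves no LS ion, so the same changes can be used before and after it. By convexity, the hop sum for $f$ is at most $n/\tilde n$ times that for $\tilde f$. The factor is the ratio of the probabilities that the target ion is HS.

For a decay, the LS ion in the final configuration stays LS with probability $\theta$. Hence $f-f^\circ$ is $\theta$ times the mean of $\tilde f-\tilde f^\circ$. The decay sum for $f$ is at most $\theta^2n/\tilde n$ times that for $\tilde f$.

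Since $\theta\le1$, we obtain $K_n/n\le K_{\tilde n}/\tilde n$. Equation (7), with $D_+(0)=3/5$, now gives

$$\mathcal K(H)\ge K_{n(H)}[D_-c]\ge\frac{n(H)}{n(0)}K_{n(0)}[D_-c]\ge\frac{n(H)}{n(0)}\min\Big\{1,\frac53D_-\Big\}\,\mathcal K(0),$$

which is Eq. (13).

For $b_2>b_1$ the ratio $\sinh kb_2/\sinh kb_1$ increases with $k$, so $D_-$ increases with field. At $b=1.1$ it equals 0.64. The minimum in Eq. (13) is therefore 1 for all $b\ge1.1$.

Table I lists the bound for the gaps of Ref. [4]. At 4 K and 7 T it is about 24, six times the largest ratio allowed by Eq. (9). If Eq. (1) reflects independent HS ions, the field-induced growth of their population must dominate the low temperature MR. The monotonicity of $K/n$ does not depend on the level scheme. For the spin-orbit triplet with $g\approx3.4$ [7] and spin independent hops, the corresponding factor is 18.

A crossover to a much larger conductivity does not require a second gap. Take a clean cubic lattice of $N$ sites and spacing $a$, with nearest neighbor rate $w$. Each site holds a hole independently with probability $x$. Holes and HS ions, which we call active sites, have density $p=x+(1-x)n$. Let $p_c\approx0.3116$ be the site percolation threshold, and put $\hat\sigma=\sigma k_BTa/e^2$. As $N\to\infty$,

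$$\frac{x(1-x)n}{4/w+12/r}\le\hat\sigma\le(1-x)\,n\,r\,\overline{s^4}\qquad(p<p_c),\tag{14}$$

$$\frac w4\,\frac xp\Big(1-\frac xp\Big)\Sigma(p)\le\hat\sigma\le x(1-x)\,n\,w\qquad(p>p_c).\tag{15}$$

Here $s$ is the size of the cluster containing a given active site. Its distribution has an exponential tail for $p<p_c$ [16], so its fourth moment $\overline{s^4}$ is finite. The quantity $\Sigma(p)$ is the conductivity of the site-diluted network of unit resistors, which is positive for $p>p_c$ [17].

The left side of Eq. (14) and the right side of Eq. (15) follow from Eq. (11), with $W=6w$ and $1/4<D_-\le D_+\le1$. We also use $K_0=Na^2wx(1-x)$. This holds because each hole configuration has equally many forward and backward hops when all Co$^{3+}$ sites are available.

For the right side of Eq. (14), choose $f=\sum_{{\rm holes}\ i}(\bar X_i-X_i)$. Here $X_i$ is the coordinate along the field, and $\bar X_i$ is the mean coordinate of the active cluster containing $i$. Clusters that wind around the sample are omitted from the sum; their contribution is exponentially small in $N^{1/3}$. On all other clusters $d+f'-f=0$. Each term of $f$ is at most $sa/2$ in magnitude, so a decay changes $f$ by at most $as^2$. Inserting this in Eq. (6) gives the bound.

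For the left side of Eq. (15), drop the decay term and fix the set of active sites. Holes occupy them independently with probability $x/p$. Let $\psi_i$ be the mean of $f$ with a hole at $i$, minus its mean without one. For a hop from $i$ to $j$, the mean of $f'-f$ over the other sites is $\psi_j-\psi_i$. By convexity the hop term is at least

$$D_-w\,\frac xp\Big(1-\frac xp\Big)\sum_{\rm active\ bonds}(d+\psi_j-\psi_i)^2.$$

The minimum of the last sum, averaged over active sets and divided by $Na^2$, defines $\Sigma(p)$.

For slow conversion, $r\ll w$, the conductivity thus changes from order $r$ to order $w$ when $p$ reaches $p_c$. At zero field this happens at

$$k_BT^*=\frac{\Delta}{\ln[15(1-p_c)/(p_c-x)]}.\tag{16}$$

With $\Delta=\Delta_1$ and no further parameter, $T^*$ is within about 25% of the temperature at which the two fitted terms of Eq. (1) are equal (Table I). This is only a consistency check. The criterion $n=x$ of Ref. [4] does almost as well, and we have not derived an Arrhenius form for the second term. Equations (14) and (15) also show that a field which carries $p$ through $p_c$ lowers the resistance by a factor of order $w/r$.

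So far a hole has not affected the spin gap of its neighbors. As a simple model of the polarons of Ref. [7], consider one hole on a finite periodic cubic lattice of side at least four. Let it lower the gap of its six neighbors by $V$, and put $\delta=\Delta-4\mu_BH>0$. For Metropolis rates with respect to $\pi$,

$$E_a=\begin{cases}\delta-V,&V\le\delta,\\ 5(V-\delta),&\delta\le V\le2\delta,\\ 5\delta,&V\ge2\delta.\end{cases}\tag{17}$$

To derive this, note that each weight $\pi c$ or $\pi r$ in Eq. (6) equals $e^{-E^*/k_BT}$ up to factors bounded independently of $T$. Here $E^*$ is the higher of the two energies involved, computed with the gap $\delta$ and measured from the ground state. Taking $f=0$ shows that $E_a$ is at least the smallest $E^*$ of any hop. Keeping only one closed path that carries the hole around the sample shows that $E_a$ is at most the largest $E^*$ on that path.

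For $V\le\delta$ a hop needs one excited neighbor, so $E^*\ge\delta-V$. The path that excites a neighbor, hops, and lets the excitation decay attains this value.

For $V>\delta$ the ground state has six HS neighbors. In a hop the hole loses five neighbors and gains five others. Each of these ten ions costs $\delta$ if it is HS, or $V-\delta$ if it is LS, in exactly one of the two configurations. The two energies therefore add up to at least $10\min(\delta,V-\delta)$, and $E^*\ge5\min(\delta,V-\delta)$. This is attained by making all ten ions HS, or all ten LS, hopping, and then restoring the polaron. Equation (17) follows.

The slopes $dE_a/dH$ in the three regimes are $-4\mu_B$, $+20\mu_B$ and $-20\mu_B$. A weakly bound polaron therefore has *positive* MR. The field dependence of the gap distinguishes polaron motion from the mechanism of Eq. (12), even where the zero field gaps coincide.

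These results concern incoherent hopping with no exchange energy between spin directions. They do not describe the metallic samples or the hysteresis of the spin glass, and we have not refitted the measured MR curves. Within this setting, Eq. (9) is an exact hopping counterpart of the conclusion of Millis *et al.* [3]. A resistance ratio above $137/36$ cannot come from the double exchange amplitude alone. It requires another effect, such as a change of spin states or spin dependent level shifts [18]. Conversely, a ratio below Eq. (13) rules out independent HS ions with field independent kinetics as the origin of the transport gap.

**TABLE I.** Crossover temperatures and lower bounds on the resistance ratio, evaluated from the fit parameters of Ref. [4].

| $x$ | 0.05 | 0.10 | 0.15 |
|---|---|---|---|
| $\Delta_1/k_B$, $\Delta_2/k_B$ (K) | 140, 340 | 90, 210 | 40, 80 |
| $\sigma_1$, $\sigma_2$ (S/cm) | 0.025, 150 | 0.66, 400 | 0.20, 500 |
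| $T$ where the terms of Eq. (1) are equal (K) | 32 | 29 | 7.7 |
| $T^*$ from Eq. (16) (K) | 38 | 23 | 9.6 |
| $T$ where $n=x$ (K) | 25 | 18 | 9.0 |
| Minimum $\rho(0)/\rho(7\,{\rm T})$ at 8 K | 3.0 | 3.0 | 2.5 |
| Minimum $\rho(0)/\rho(7\,{\rm T})$ at 4 K | 24.3 | 24.3 | 23.9 |

---

[1] C. Zener, Phys. Rev. **82**, 403 (1951).

[2] P. W. Anderson and H. Hasegawa, Phys. Rev. **100**, 675 (1955).

[3] A. J. Millis, P. B. Littlewood and B. I. Shraiman, Phys. Rev. Lett. **74**, 5144 (1995).

[4] V. Golovanov, L. Mihaly and A. R. Moodenbaugh, Phys. Rev. B **53**, 8207 (1996); cond-mat/9609274.

[5] K. Asai *et al.*, Phys. Rev. B **50**, 3025 (1994).

[6] J. Wu *et al.*, Phys. Rev. Lett. **94**, 037201 (2005).

[7] A. Podlesnyak *et al.*, arXiv:0804.3059. For the triplet see also S. Noguchi *et al.*, Phys. Rev. B **66**, 094404 (2002).

[8] A. Maignan *et al.*, Phys. Rev. Lett. **93**, 026401 (2004).

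[9] K. Kubo and N. Ohata, J. Phys. Soc. Jpn. **33**, 21 (1972).

[10] J. Inoue and S. Maekawa, Phys. Rev. B **53**, R11927 (1996).

[11] O. Agam, I. L. Aleiner and B. Spivak, arXiv:1312.6017; A. V. Shumilin, arXiv:2001.03404.

[12] S. D. Druger, A. Nitzan and M. A. Ratner, J. Chem. Phys. **79**, 3133 (1983); A. K. Harrison and R. Zwanzig, Phys. Rev. A **32**, 1072 (1985).

[13] Y. Peres, A. Stauffer and J. E. Steif, Probab. Theory Relat. Fields **162**, 487 (2015); C. Gu, J. Jiang, Y. Peres, Z. Shi, H. Wu and F. Yang, arXiv:2407.15162.

[14] H. Spohn, *Large Scale Dynamics of Interacting Particles* (Springer, Berlin, 1991). For quantum Dirichlet forms see E. A. Carlen and J. Maas, J. Funct. Anal. **273**, 1810 (2017).

[15] Z. Hashin and S. Shtrikman, J. Appl. Phys. **33**, 3125 (1962); G. W. Milton, *The Theory of Composites* (Cambridge University Press, 2002).

[16] G. Grimmett, *Percolation*, 2nd ed. (Springer, Berlin, 1999), Chaps. 5 and 6.

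[17] J. T. Chayes and L. Chayes, Commun. Math. Phys. **105**, 133 (1986), together with G. R. Grimmett and J. M. Marstrand, Proc. R. Soc. London A **430**, 439 (1990).

[18] M. Foygel, R. D. Morris and A. G. Petukhov, cond-mat/0211301.
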